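\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cZ{\mathcal{Z}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\z{\pmb{z}}
\def\lowE{\underline{E}}
\def\upE{\overline{E}}

\begin{document}

\title{The Delay-Redundancy Exponent\\ of $k$-bit Delay Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-bit delay decodable code is a noiseless source code with finitely many code tables whose decoder looks at most $k$ bits ahead. We study how fast the optimal redundancy of these codes tends to zero as $k$ grows. First, we prove that for every non-dyadic i.i.d.\ source it lies between $2^{-2k-o(k)}$ and $2^{-4k/3+o(k)}$. Then we show that its position in this range depends on the arithmetic of the probabilities. It is $2^{-2k+o(k)}$ if and only if some probability is transcendental. It is $2^{-4k/3+o(k)}$ for every non-dyadic equiprobable source, and among rational sources this happens exactly when all probabilities are powers of a single integer. Lastly, we prove that AIFV-$m$ codes never improve on Huffman codes for equiprobable sources. This disproves, for every $m\ge12$, the conjecture that their worst-case redundancy is $1/m$.
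\end{abstract}

\section{Introduction}
\label{sec:intro}

Huffman codes \cite{Huffman} are optimal among codes with one code table, but their redundancy is positive unless every source probability is a power of two. AIFV (almost instantaneous fixed-to-variable length) codes \cite{YTH} can reduce the redundancy by switching between two code tables and letting the decoder look two bits ahead. AIFV-$m$ codes \cite{HYH} use $m$ tables and $m$ bits. Their worst-case redundancy is $1/m$ for $m\le5$ \cite{HYH,FIY}, and \cite{HYH} conjectures this value for every $m$.

Hashimoto and Iwata \cite{HI1,HIk} introduced the class of \emph{$k$-bit delay decodable code-tuples}, which allows any finite number of code tables and $k$ bits of decoding delay. They proved that Huffman codes are optimal in this class for $k=1$ \cite{HI1} and that AIFV codes are optimal for $k=2$ \cite{HI2}. For larger delays, the literature \cite{HIred,SKM,SNYKM,GP} gives structural reductions and construction methods. These results do not say how much compression an additional bit of delay buys.

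This paper studies that question for every fixed source. We show that the optimal redundancy decays exponentially in $k$, with an exponent between $4/3$ and $2$. We characterize the sources with exponent $2$ and the rational sources with exponent $4/3$. Equiprobable sources turn out to have the smallest possible exponent. To our knowledge, the exponent had not been determined in the literature for any non-dyadic source. We also show that the optimality of AIFV codes at $k=2$ fails badly for AIFV-$m$ codes: on an equiprobable source, their redundancy does not decrease with $m$ at all.

The closest earlier work is by Shayevitz, Meron, Feder, and Zamir \cite{SMFZ}. They measure delay in source symbols, prove exponential decay, and bound the exponent from above for almost all sources; their two bounds do not match. Like them, we express the redundancy as a divergence between the source and a measure induced by the code. Diophantine methods are also used for variable-to-variable codes in \cite{BDS} and for finite-precision models in \cite{Reznik}. Our description of a code table by a \emph{mode} is essentially that of \cite{HIk,SKM}.

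The rest of the paper has the following structure.
\begin{itemize}
\item Section \ref{sec:pre} recalls code-tuples and describes their redundancy geometrically.
\item Section \ref{sec:main} proves the main result on the exponent.
\item Section \ref{sec:aifv} disproves the conjecture on AIFV-$m$ codes.
\item Section \ref{sec:con} concludes and lists what remains open.
\end{itemize}
Several lemmas are proved in the appendix, which ends with a list of notations.

\section{Preliminaries}
\label{sec:pre}

We fix an i.i.d.\ source with alphabet $\cS$ of size $\sigma\ge2$, positive probabilities $\mu(s)$, smallest probability $\mu_{\min}$, and entropy $H$. The coding alphabet is $\cC=\{0,1\}$. We write $\lambda$ for the empty sequence and $\preceq$ (resp.\ $\prec$) for the prefix (resp.\ proper prefix) relation. For $\z=z_1\ldots z_n\in\cS^*$, let $\mu(\z)=\prod_j\mu(z_j)$. For a set $\cZ$ of sequences, let $\mu(\cZ)=\sum_{\z\in\cZ}\mu(\z)$.

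Logarithms are binary, and $\|x\|$ is the distance from $x$ to the nearest integer. A \emph{power of two} is a number $2^j$ with $j\in\mathbb Z$. Throughout, $k\ge1$ is the delay and
\[
N=2^k .
\]
Implied constants may depend on $\mu$ and on parameters fixed before $k$, but never on $k$ or on the code.

A \emph{dictionary} is a finite set $\cZ$ of non-empty source sequences such that every infinite source sequence has exactly one prefix in $\cZ$. For $0<u<1$, let $\cZ(u)$ be the dictionary of sequences that have probability at most $u$ and whose proper prefixes have probability greater than $u$. Its members have probability in $(\mu_{\min}u,u]$ and length $O(1+\log(1/u))$.

\subsection{Code-tuples}

The definitions in this subsection are those of \cite{HI2}.

\begin{definition}
A \emph{code-tuple} $F$ consists of a finite index set $[F]$ and, for each $i\in[F]$, mappings $f_i:\cS\to\cC^*$ and $\tau_i:\cS\to[F]$. We put $f_i^*(\lambda)=\lambda$, $\tau_i^*(\lambda)=i$, and
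\[
f_i^*(s\z)=f_i(s)f^*_{\tau_i(s)}(\z),\qquad \tau_i^*(s\z)=\tau^*_{\tau_i(s)}(\z).
\]
\end{definition}

Let $\cP^k_{F,i}$ be the set of $\pmb c\in\cC^k$ such that $\pmb c\preceq f_i^*(\z)$ for some $\z$. Let $\bar\cP^k_{F,i}(\pmb b)$ be the set of $\pmb c\in\cC^k$ such that $\pmb b\pmb c\preceq f_i^*(\z)$ for some $\z$ with $\pmb b\prec f_i(z_1)$.

\begin{definition}
\label{def:dec}
A code-tuple $F$ is \emph{$k$-bit delay decodable} if (i) and (ii) hold for all $i\in[F]$ and all distinct $s,s'\in\cS$.
\begin{enumerate}[(i)]
\item $\cP^k_{F,\tau_i(s)}\cap\bar\cP^k_{F,i}(f_i(s))=\emptyset$.
\item If $f_i(s)=f_i(s')$, then $\cP^k_{F,\tau_i(s)}\cap\cP^k_{F,\tau_i(s')}=\emptyset$.
\end{enumerate}
It is \emph{extendable} if $|f_i^*(\z)|$ is unbounded in $\z$ for every $i$. It is \emph{regular} if the Markov chain of table indices has a unique stationary distribution $\pi$. We write $\mathcal F(k)$ for the class of code-tuples with all three properties.
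\end{definition}

\begin{definition}
For $F\in\mathcal F(k)$, the \emph{average codeword length} is $L(F)=\sum_i\pi_i\sum_s\mu(s)|f_i(s)|$, and the \emph{redundancy} is $R(F)=L(F)-H$. We put $R_k(\mu)=\inf_{F\in\mathcal F(k)}R(F)$.
\end{definition}

\subsection{Modes and Pieces}

For $\pmb w\in\cC^*$, let $I(\pmb w)\subseteq[0,1)$ be the dyadic interval of numbers whose binary expansion begins with $\pmb w$. For $A\subseteq[0,1)$, let $\pmb wA$ be the image of $A$ under the increasing affine map of $[0,1)$ onto $I(\pmb w)$. We ignore end points of intervals, and we call Lebesgue measure \emph{length}.

\begin{definition}
A \emph{mode} is a non-empty union of dyadic intervals of length $1/N$. A \emph{mode assignment} of $F$ is a family $(A_i)_{i\in[F]}$ of modes such that, for every $i$, the sets $f_i(s)A_{\tau_i(s)}$, $s\in\cS$, are disjoint subsets of $A_i$.
\end{definition}

\begin{lemma}
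\label{lem:mode}
A code-tuple is extendable and $k$-bit delay decodable if and only if it has a mode assignment.
\end{lemma}

See Appendix \ref{app:mode} for the proof. We fix a mode assignment for each $F\in\mathcal F(k)$ and write $V_i$ for the length of $A_i$.

\begin{definition}
For $i\in[F]$ and $\z\in\cS^*$, the \emph{piece} of $\z$ is $J_i(\z)=f_i^*(\z)A_{\tau_i^*(\z)}$, and its \emph{root} is $I(f_i^*(\z))$. We write $x_i(\z)$ for the length of the piece and $r_i(\z)$ for the length of the root. The \emph{ideal length} is $y_i(\z)=V_i\mu(\z)$.
\end{definition}

Extending $\z$ shrinks its piece, and the pieces of a dictionary are disjoint subsets of $A_i$. The delay enters through the following fact:
\begin{equation}
\label{eq:grid}
x_i(\z)=m\,r_i(\z)/N\quad\text{for some integer }1\le m\le N .
\end{equation}

\subsection{Redundancy of a Code-tuple}

For a dictionary $\cZ$, we define
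\[
D_i(\cZ)=\sum_{\z\in\cZ}\mu(\z)\log\frac{y_i(\z)}{x_i(\z)} .
\]

\begin{lemma}
\label{lem:div}
For any $F\in\mathcal F(k)$, $i\in[F]$, dictionary $\cZ$, and $T\ge1$, the following statements hold.
\begin{enumerate}[(i)]
\item We have
\begin{equation}
\label{eq:hell}
\sum_{\z\in\cZ}\Bigl(\sqrt{x_i(\z)}-\sqrt{y_i(\z)}\Bigr)^2+\Bigl(V_i-\sum_{\z\in\cZ}x_i(\z)\Bigr)\le V_iD_i(\cZ).
\end{equation}
\item $D_i(\cZ)=\sum_{\pmb v}\mu(\pmb v)D_{\tau_i^*(\pmb v)}(\cS)$, where $\pmb v$ ranges over the proper prefixes of members of $\cZ$. In particular, $D_i(\cZ)\le D_i(\cS^T)$ if no member of $\cZ$ is longer than $T$.
\item $\sum_i\pi_iD_i(\cS^T)=T\,R(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(Proof of (i)): Since $\ln(y/x)\ge2(1-\sqrt{x/y})$, we have $V_iD_i(\cZ)\ln2\ge2V_i-2\sum_{\z}\sqrt{x_i(\z)y_i(\z)}$. This is the left side of (\ref{eq:hell}), which is non-negative.

(Proof of (ii)): Replacing $\pmb v$ by its $\sigma$ one-symbol extensions adds $\mu(\pmb v)D_{\tau_i^*(\pmb v)}(\cS)$ to the defining sum. This term is non-negative by (i).

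(Proof of (iii)): We have $D_i(\cS)=\sum_s\mu(s)|f_i(s)|-H+\log V_i-\sum_s\mu(s)\log V_{\tau_i(s)}$. The last two terms cancel when we average over $\pi$, which gives the case $T=1$. The general case follows from (ii) and stationarity.
\end{proof}

\section{The Delay-Redundancy Exponent}
\label{sec:main}

\begin{definition}
The lower and upper \emph{delay-redundancy exponents} of $\mu$ are
\[
\lowE(\mu)=\liminf_{k\to\infty}\frac{-\log R_k(\mu)}{k},\qquad
\upE(\mu)=\limsup_{k\to\infty}\frac{-\log R_k(\mu)}{k}.
\]
For an integer $M\ge2$, the source is \emph{$M$-adic} if every $\mu(s)$ is a power of $1/M$, and \emph{dyadic} if it is $2$-adic. It is \emph{lattice} if all $\log\mu(s)$ are integer multiples of one real number. It is \emph{algebraic} (resp.\ \emph{rational}) if every $\mu(s)$ is.
\end{definition}

A dyadic source has $R_k(\mu)=0$. For all other sources, our main theorem is as follows.

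\begin{theorem}
\label{thm:main}
For every non-dyadic source $\mu$, the following statements hold.
\begin{enumerate}[(i)]
\item $4/3\le\lowE(\mu)\le\upE(\mu)\le2$. Moreover, $R_k(\mu)=O(k^9\,2^{-4k/3})$.
\item If some $\mu(s)$ is transcendental, then $\lowE(\mu)=\upE(\mu)=2$. If $\mu$ is algebraic, then $\upE(\mu)<2$.
\item If $\mu$ is $M$-adic, then $\lowE(\mu)=\upE(\mu)=4/3$. If $\mu$ is not lattice, then $\lowE(\mu)>4/3$. In particular, a rational $\mu$ has $\lowE(\mu)=4/3$ if and only if it is $M$-adic for some $M$.
\end{enumerate}
\end{theorem}

\begin{example}
The exponent is $4/3$ for $(1/3,1/3,1/3)$ and $2$ for $(1/e,1-1/e)$. For $(1/3,2/3)$, both exponents lie strictly between $4/3$ and $2$.
\end{example}

\begin{remark}
The following heuristic explains the value $4/3$; the proof does not rely on it. The two halves of a dyadic interval must eventually be filled with whole pieces. Suppose that only pieces of relative length at least $1/B$ may meet both halves. For an equiprobable source, the halves can then be matched only to within about $1/B$, which costs $B^{-2}$ bits. On the other hand, (\ref{eq:grid}) forces such a piece to be rounded to a multiple of $1/N$, which costs $B/N^2$ bits. The sum is smallest near $B=N^{2/3}$. Other sources have more distinct subset sums, so the first cost is smaller for them.
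\end{remark}

Subsection \ref{sub:con} constructs codes. Subsections \ref{sub:two}--\ref{sub:alg} prove the converse bounds, and Subsection \ref{sub:proof} combines the results.

\subsection{Construction of Code-tuples}
\label{sub:con}

The construction needs only that the source can be split accurately into three shares by a small dictionary.

\begin{definition}
For integers $k,n\ge2$, put $K=50kn^2$ and $\alpha=1/(16nK)$. The source is \emph{$(k,n,b,\delta)$-divisible} if, for all $q\le3$ and $t_1,\ldots,t_q\ge\alpha$ with sum $1$, there is a dictionary $\cZ$ with a partition $\cZ_1,\ldots,\cZ_q$ such that
\[
|\cZ|\le n,\qquad \min_{\z\in\cZ}\mu(\z)\ge b,\qquad |\mu(\cZ_j)-t_j|\le\delta\quad(1\le j\le q).
\]
\end{definition}

\begin{lemma}
\label{lem:con}
If $\mu$ is $(k,n,b,\delta)$-divisible, $\delta\le\alpha/4$, and $\alpha bN\ge32$, then
\[
R_k(\mu)=O\Bigl(\alpha^{-2}\Bigl(\delta^2+\frac{n}{bN^2}\Bigr)\Bigr).
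\]
\end{lemma}

See Appendix \ref{app:con} for the proof. To improve on the exponent $4/3$, we use two sets of sequences with nearly equal probabilities.

\begin{definition}
A \emph{gadget} is a pair of disjoint finite sets $X,Y$ of non-empty source sequences such that $X\cup Y$ is prefix-free and $\gamma=\mu(X)-\mu(Y)>0$. We put $w=|X\cup Y|$ and $b_0=\min_{\z\in X\cup Y}\mu(\z)$.
\end{definition}

\begin{lemma}
\label{lem:ach}
For every source, the following statements hold.
\begin{enumerate}[(i)]
\item $R_k(\mu)=O(k^9N^{-4/3})$.
\item Suppose that a gadget satisfies $\gamma<b_0/w^{13}$. Put $a_1=-\log(w^6\gamma^2)$ and $a_2=\log(w^{10}/b_0)$. Then $\lowE(\mu)\ge2a_1/(a_1+a_2)>4/3$.
\end{enumerate}
\end{lemma}

See Appendix \ref{app:ach} for the proof.

\subsection{The Exponent Is at Most Two}
\label{sub:two}

Every non-dyadic source has a symbol $a$ such that $\log\mu(a)$ is irrational. Otherwise, for some $Q$, each $\mu(s)$ is a positive rational multiple of some $2^{j/Q}$ with $0\le j<Q$. These $Q$ numbers are linearly independent over $\mathbb Q$, so $\sum_s\mu(s)=1$ forces $j=0$ for every $s$, and the source is dyadic. In Subsections \ref{sub:two}--\ref{sub:alg}, we fix such a symbol $a$ and put $p=\mu(a)$.

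\begin{lemma}
\label{lem:two}
For every non-dyadic source, $\upE(\mu)\le2$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1$. Choose integers $Q\ge1$ and $l$ such that $p^Q=2^l(1+\theta)$ with $0<\theta<2^{-2/\epsilon}$. Let $F\in\mathcal F(k)$ and $i\in[F]$.

For $u\ge0$, let $\mathcal T_u$ be the set of sequences that contain each $s\ne a$ exactly $\lceil k^2\mu(s)\rceil$ times and contain $a$ exactly $\lceil k^2p\rceil+uQ$ times. All members of $\mathcal T_u$ have the same ideal length, which we can write as
\[
y_u=g_uA(1+\theta)^u,
\]
where $g_u$ is a power of two and $A\in[2N,4N)$ does not depend on $u$.

Let $r$ be the least integer with $A\theta^r\le1/2$. Then $A\theta^r>\theta/2$ and $r\le\epsilon k/2+O(1)$. Since
\[
\sum_{u=0}^r(-1)^{r-u}\binom ruA(1+\theta)^u=A\theta^r,
\]
some $u\le r$ satisfies $\|A(1+\theta)^u\|\ge\theta2^{-r-1}$. Fix this $u$, and let $\z\in\mathcal T_u$. If $x_i(\z)\ge y_u/2$, then $x_i(\z)/g_u\ge N$, so $x_i(\z)/g_u$ is an integer by (\ref{eq:grid}). Hence, in every case,
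\[
\Bigl|\frac{x_i(\z)}{y_u}-1\Bigr|\ge\frac{\theta2^{-r-1}}{4N(1+\theta)^r}\ge\frac{\theta4^{-r}}{8N}=\Omega(N^{-1-\epsilon}).
\]

The members of $\mathcal T_u$ have length $T=k^2+O(k)$, and their symbol counts differ from $T\mu(s)$ by $O(k)$. Their type therefore has divergence $O(1/T)$ from $\mu$. The probability of a type class with divergence $d$ is at least $(T+1)^{-\sigma}2^{-Td}$ \cite[Theorem 11.1.4]{CT}, so $\mu(\mathcal T_u)\ge k^{-O(1)}$. By Lemma \ref{lem:div} (i) and (ii), for large $k$,
\[
D_i(\cS^{2k^2})\ge k^{-O(1)}N^{-2-2\epsilon}.
\]
This holds for every $i$, so Lemma \ref{lem:div} (iii) gives $R(F)\ge k^{-O(1)}N^{-2-2\epsilon}$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Thin Pieces and Clean Bins}
\label{sub:tools}

This subsection prepares the converse bounds for algebraic sources. We first make the two costs in the remark above precise.

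\begin{definition}
A number $y>0$ is \emph{$(P,\eta)$-rough} if $\|y/g\|\ge\eta$ for every power of two $g$ with $1/2\le y/g\le P$.

Let $F\in\mathcal F(k)$ and $i\in[F]$. Given $B$, a sequence $\z$ is \emph{thin} if $r_i(\z)\ge By_i(\z)$. Given a power of two $\beta\le1/N$, a \emph{bin} is a dyadic interval of length $\beta$ contained in $A_i$. A bin is \emph{clean} for a dictionary $\cZ$ if it contains every piece of $\cZ$ that it meets. Its \emph{load} is then the sum of the ideal lengths of these pieces.
\end{definition}

\begin{lemma}
\label{lem:bin}
Let $\cZ$ be a dictionary with $D_i(\cZ)\le D\le1$. Then the following statements hold.
\begin{enumerate}[(i)]
\item Let $1\le B\le N$ and $0<\eta\le1/2$. If $y_i(\z)$ is $(N/B,\eta)$-rough for all $\z\in\cZ$, then the roots of the thin members of $\cZ$ have total length at most $6N^2V_iD/(\eta^2B)$.
\item Any family of clean bins of total length at least $V_i/2$ contains a bin whose load $S$ satisfies $|S-\beta|\le5\sqrt D\,\beta$.
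\end{enumerate}
\end{lemma}

\begin{proof}
(Proof of (i)): Let $\z$ be thin, and put $x=x_i(\z)$, $y=y_i(\z)$, and $g=r_i(\z)/N$. Then $y/g\le N/B$, and $x$ is a positive multiple of $g$ by (\ref{eq:grid}). Hence $|x-y|\ge\eta g$: this follows from roughness if $y/g\ge1/2$, and from $x\ge g$ otherwise. Thus
\[
(\sqrt x-\sqrt y)^2\ge\frac{|x-y|^2}{4y+2|x-y|}\ge\frac{\eta^2g^2}{6gN/B}=\frac{\eta^2B}{6N^2}\,r_i(\z).
\]
We sum over the thin members and apply (\ref{eq:hell}).

(Proof of (ii)): The pieces inside a clean bin and the uncovered part of that bin contribute
\[
\beta+S-2\sum_{\z}\sqrt{x_i(\z)y_i(\z)}\ge(\sqrt\beta-\sqrt S)^2
\]
to the left side of (\ref{eq:hell}), where we used the Cauchy--Schwarz inequality. All other contributions are non-negative. Hence some bin of the family has $(\sqrt\beta-\sqrt S)^2\le2D\beta$, which gives the claim.
\end{proof}

A code might try to use only modes whose lengths make these costs vanish. The next two lemmas show that a code with small redundancy cannot do so.

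\begin{lemma}
\label{lem:spread}
Let $\cE\subseteq\mathbb R/\mathbb Z$, $0<\Delta\le1$, $\rho>0$, and let $W\ge1$ be an integer. Suppose that, for every real $v$, at most $\rho W$ of the points $v+n\log p$, $0\le n<W$, lie within distance $\Delta$ of $\cE$. Then every $F\in\mathcal F(k)$ satisfies
\[
\pi\{i:\log V_i\in\cE\}=O\bigl(\rho+W^2R(F)/\Delta^2\bigr).
\]
\end{lemma}

See Appendix \ref{app:spread} for the proof. We also use the following case of Baker's theorem \cite[Theorem 3.1]{Baker}. If $p$ is algebraic and $\log p$ is irrational, then there is a constant $\nu\ge1$ such that
\begin{equation}
\label{eq:baker}
\|Q\log p\|\ge(2Q)^{-\nu}\quad\text{for all integers }Q\ge1 .
\end{equation}

\begin{lemma}
\label{lem:rough}
Let $\mu$ be algebraic and non-dyadic, let $0<\epsilon<1$, and let $k$ be sufficiently large. Suppose that $1\le P\le N$ and that $F\in\mathcal F(k)$ has $R(F)\le N^{-\epsilon}P^{-2}$. Then, with $\pi$-probability at least $2/5$, an index $i$ satisfies both of the following conditions.
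\begin{enumerate}[(a)]
\item $D_i(\cS^{k^2})\le2k^2R(F)$.
\item Both $y_i(\z)$ and $1/y_i(\z)$ are $(P,N^{-\epsilon})$-rough for every $\z$ with $|\z|\le k^2$.
\end{enumerate}
\end{lemma}

See Appendix \ref{app:rough} for the proof.

\subsection{$M$-adic Sources}
\label{sub:madic}

\begin{lemma}
\label{lem:madic}
If $\mu$ is $M$-adic and non-dyadic, then $\upE(\mu)\le4/3$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1$. Suppose that $k$ is large and that $F\in\mathcal F(k)$ has $R(F)\le N^{-4/3-3\epsilon}$. We derive a contradiction. Put
\[
B=N^{2/3},\qquad P=2B/\mu_{\min},\qquad \eta=N^{-\epsilon},\qquad D=2k^2N^{-4/3-3\epsilon}.
\]
Choose $i$ satisfying (a) and (b) of Lemma \ref{lem:rough}, and let $\cZ=\cZ(N^{-2})$. Then $D_i(\cZ)\le D$. Let $\beta$ be the power of two in $[BV_iN^{-2},2BV_iN^{-2})$.

By Lemma \ref{lem:bin} (i), the roots of the thin members of $\cZ$ have total length at most $12k^2N^{-\epsilon}V_i<V_i/2$. Every member with $r_i(\z)\ge\beta$ is thin, and every other member has its piece inside one dyadic interval of length $\beta$. Hence every bin not contained in a thin root is clean. By Lemma \ref{lem:bin} (ii), some load $S$ satisfies $|S-\beta|\le5\sqrt D\beta$.

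Let $y_0$ be the smallest ideal length of a member of $\cZ$. Since $\mu$ is $M$-adic, every load is an integer multiple of $y_0$. Also $B\le\beta/y_0\le P$. Therefore
\[
\|\beta/y_0\|\le5\sqrt D\,P=O(kN^{-3\epsilon/2})<\eta .
\]
This contradicts the roughness of $1/y_0$.
\end{proof}

\subsection{Algebraic Sources}
\label{sub:alg}

For a general algebraic source, the loads do not lie in one arithmetic progression. We show instead that most bins have their loads in a small set.

\begin{lemma}
\label{lem:alg}
If $\mu$ is algebraic and non-dyadic, then $\upE(\mu)<2$.
\end{lemma}

\begin{proof}
The constants $C_0,C_1,C_2\ge1$ below depend only on $\mu$. Choose $C_0$ such that all members of $\cZ(2^{-k-1}/N)$ have length at most $C_0k$. Let $0<\delta<1$ be a small constant, fixed at the end, and put
\[
\kappa=\delta^2/C_0,\quad B=N^\kappa,\quad \eta=N^{-\kappa/8},\quad \cZ=\cZ(2^{-k-1}),\quad \cZ'=\cZ(2^{-k-1}/B).
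\]

First, we define the small set. Call $\z\in\cZ$ \emph{typical} if each symbol $s$ occurs in $\z$ a number of times within $\delta k$ of $|\z|\mu(s)$. By Hoeffding's inequality and a union bound over lengths and symbols, the atypical members have total probability at most
\begin{equation}
\label{eq:atyp}
2\sigma C_0k\,e^{-2\delta^2k/C_0}=O(kB^{-2}).
\end{equation}
For a typical $\z$, the number $-\log\mu(\z)=k+O(1)$ differs from $|\z|H$ by $O(\delta k)$. So $s$ occurs $k\mu(s)/H+O(\delta k)$ times in $\z$. A member of $\cZ'$ extends its prefix in $\cZ$ by $O(\delta k)$ symbols. These implied constants do not depend on $\delta$ once $k$ is large. Fix a typical $\z_0$. Then every $\z'\in\cZ'$ with a typical prefix satisfies
\begin{equation}
\label{eq:mono}
\frac{\mu(\z')}{\mu(\z_0)}=\prod_s\mu(s)^{e_s}\quad\text{with integers }|e_s|\le C_1\delta k .
\end{equation}

Let $\Xi$ be the set of non-empty sums of at most $12B/\mu_{\min}$ monomials of the form (\ref{eq:mono}). Fix a basis, containing $1$, of the number field generated by the probabilities. Multiplication by each $\mu(s)^{\pm1}$ is given by a rational matrix; let $q$ be a common denominator of these matrices. With $m=\lceil\sigma C_1\delta k\rceil$, every element of $q^m\Xi$ has integer coordinates of absolute value at most $B\,2^{O(m)}$. Hence, for large $k$,
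\[
|\Xi|\le N^{C_2\delta}.
\]
Let $\cE\subseteq\mathbb R/\mathbb Z$ be the set of points within distance $N^{-1/2}$ of $-\log(\mu(\z_0)\xi)$ for some $\xi\in\Xi$.

Now suppose that $k$ is large and that $F\in\mathcal F(k)$ has $R(F)\le N^{-2+\kappa/2}$. We apply Lemma \ref{lem:rough} with $P=N/B$ and $\epsilon=\kappa/8$. We show that every $i$ satisfying its conditions (a) and (b) has $\log V_i\in\cE$.

Put $D=2k^2N^{-2+\kappa/2}$, and let $\beta$ be the power of two in $[V_i2^{-k-1},V_i2^{-k})$. We discard two kinds of bins.
\begin{itemize}
\item Bins contained in the root of a thin member of $\cZ$ or $\cZ'$. By Lemma \ref{lem:bin} (i), their total length is $O(k^2N^{-\kappa/4})V_i$.
\item Bins that meet the piece of an atypical $\z\in\cZ$ that is not thin. The bins meeting one such piece have total length at most $\max\{\beta,r_i(\z)\}\le By_i(\z)$. By (\ref{eq:atyp}), the total length is $O(k/B)V_i$.
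\end{itemize}
The remaining bins have total length at least $V_i/2$. They are clean for $\cZ'$, because a member of $\cZ'$ with root length at least $\beta$ is thin. A piece of $\cZ'$ inside a remaining bin has a typical prefix in $\cZ$. Indeed, the piece of that prefix meets the bin, and a thin member of $\cZ$ has root length at least $\beta$.

By Lemma \ref{lem:bin} (ii), some remaining bin has load $S=\beta(1+O(\sqrt D))$. In particular, $0<S\le6\beta$, so this load has at most $12B/\mu_{\min}$ terms. Thus $S=V_i\mu(\z_0)\xi$ for some $\xi\in\Xi$. Since $\beta$ is a power of two and $\sqrt D=o(N^{-1/2})$, we obtain $\log V_i\in\cE$. Consequently,
\begin{equation}
\label{eq:twofifths}
\pi\{i:\log V_i\in\cE\}\ge2/5 .
\end{equation}

Lastly, we apply Lemma \ref{lem:spread} with $\Delta=N^{-1/2}$ and $W=\lfloor N^{1/(5\nu)}\rfloor$. By (\ref{eq:baker}), the $W$ points in that lemma are more than $4\Delta$ apart, so we may take $\rho=|\Xi|/W$. If $\delta<1/(5\nu C_2)$, then $\rho=o(1)$. Also $W^2R(F)/\Delta^2\le N^{2/5+1-2+\kappa/2}=o(1)$. This contradicts (\ref{eq:twofifths}), so $\upE(\mu)\le2-\kappa/2$.
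\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sub:proof}

\begin{proof}
(Proof of (i)): By Lemma \ref{lem:ach} (i) and Lemma \ref{lem:two}.

(Proof of (ii)): The algebraic case is Lemma \ref{lem:alg}. Suppose that $p=\mu(a)$ is transcendental, and fix an integer $t\ge2$. For a sequence in $\cS^t$, call the set of positions at which $a$ occurs its \emph{pattern}. The sequences with a given pattern of size $j$ have total probability $p^j(1-p)^{t-j}$. Hence, for any integers $0\le c_j\le\binom tj$, some subset of $\cS^t$ has probability
\[
\sum_{j=0}^tc_jp^j(1-p)^{t-j}.
\]
These numbers are distinct because $p/(1-p)$ is transcendental. There are at least $\prod_j2^{\min\{j,t-j\}}=2^{\lfloor t^2/4\rfloor}$ of them in $[0,1]$, so two of them differ by at most $2^{1-\lfloor t^2/4\rfloor}$. Deleting the common members of the two subsets gives a gadget with
\[
\gamma\le2^{1-\lfloor t^2/4\rfloor},\qquad w\le\sigma^t,\qquad b_0\ge\mu_{\min}^t .
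\]
As $t\to\infty$, we have $a_1=\Omega(t^2)$ and $a_2=O(t)$ in Lemma \ref{lem:ach} (ii). Hence $\lowE(\mu)\ge2$, and (i) completes the proof.

(Proof of (iii)): The first claim follows from (i) and Lemma \ref{lem:madic}.

If $\mu$ is not lattice, then the numbers $\log\mu(s)$ generate a dense subgroup of $\mathbb R$. So there are sequences $\z,\z'$ with $1<\mu(\z)/\mu(\z')<1+2^{-13}$. For distinct symbols $s,s'$, the sets $X=\{ss'\z\}$ and $Y=\{s's\z'\}$ form a gadget with $w=2$ and $\gamma<b_0/w^{13}$. Lemma \ref{lem:ach} (ii) gives $\lowE(\mu)>4/3$.

Lastly, let $\mu$ be rational and lattice. Write $\mu(s)=\theta^{-l_s}$, where the positive integers $l_s$ have greatest common divisor $1$. Then $\theta>1$ is rational, and it is an algebraic integer because $\sum_s\theta^{-l_s}=1$. So $\theta$ is an integer and $\mu$ is $\theta$-adic.
\end{proof}

\section{The Redundancy of AIFV-$m$ Codes}
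\label{sec:aifv}

An AIFV-$m$ code \cite{HYH} consists of binary trees $T_0,\ldots,T_{m-1}$. In each tree, every source symbol is assigned to a \emph{master node} of some degree $d\in\{0,\ldots,m-1\}$, and $T_d$ encodes the next symbol. The leaves are the master nodes of degree $0$. If $\pmb w$ has degree $d\ge1$, then each of $\pmb w,\pmb w0,\ldots,\pmb w0^d$ has only the child labeled $0$, and every other codeword below $\pmb w$ begins with $\pmb w0^{d+1}$. In $T_d$ with $d\ge1$, the node $0^d$ has only the child labeled $1$.

\begin{theorem}
\label{thm:aifv}
For an equiprobable source and any $m$, no AIFV-$m$ code has a smaller average codeword length than the Huffman code. Consequently, the worst-case redundancy of optimal AIFV-$m$ codes exceeds $1/m$ for every $m\ge12$.
\end{theorem}

\begin{proof}
Put $l=\lfloor\log\sigma\rfloor$ and $\theta=2^{l+1}/\sigma\in(1,2]$. The Huffman code has average length $l+2-\theta$. Put $v_0=0$ and $v_d=2^{-d-1}$ for $d\ge1$.

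Consider $T_d$, and let the symbol $s$ have codeword $\pmb w_s$, length $\ell_s$, and degree $d_s$. The sets $\pmb w_s[v_{d_s},1)$ are disjoint subsets of $[v_d,1)$, so
\begin{equation}
\label{eq:kraft}
\sum_s2^{-\ell_s}(1-v_{d_s})\le1-v_d .
\end{equation}
Define $\varphi_s=\ell_s+\theta v_{d_s}+2^{l+1-\ell_s}(1-v_{d_s})-(l+2)$. Since $v_{d_s}\le1/4$, we have the following bounds.
\begin{itemize}
\item If $\ell_s=l-j$ with $j\ge1$, then $\varphi_s\ge3\cdot2^{j-1}-j-2\ge0$.
\item If $\ell_s=l$, then $\varphi_s=-(2-\theta)v_{d_s}\ge-1/4$, and $\varphi_s=0$ for a leaf.
\item If $\ell_s=l+1$, then $\varphi_s=(\theta-1)v_{d_s}\ge0$.
\item If $\ell_s\ge l+2$, then $\varphi_s\ge\ell_s-l-2+2^{l+1-\ell_s}\ge1/2$.
\end{itemize}
Each master node of positive degree at depth $l$ has a leaf of depth at least $l+2$ below it, and different such nodes have different leaves. Hence $\sum_s\varphi_s\ge0$. With (\ref{eq:kraft}), this gives
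\[
\frac1\sigma\sum_s(\ell_s+\theta v_{d_s})\ge l+2-\theta+\theta v_d .
\]
When we average over the stationary distribution of $d$, the terms containing $v$ cancel. This proves the first claim. For $\sigma=11$, the redundancy is at least $39/11-\log11>0.086>1/12$.
\end{proof}

\section{Conclusion}
\label{sec:con}

We proved that the delay-redundancy exponents of every non-dyadic source lie in $[4/3,2]$. The value $2$ is attained exactly by the sources with a transcendental probability. Among rational sources, the value $4/3$ is attained exactly by the $M$-adic ones. We also proved that AIFV-$m$ codes gain nothing from delay on equiprobable sources, which refutes the $1/m$ conjecture for $m\ge12$.

We have not determined the exponents of the remaining algebraic sources, such as $(1/3,2/3)$, nor whether $\lowE=\upE$ holds for them. The $1/m$ conjecture for $6\le m\le11$ is also not decided here.

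\appendix

\subsection{Proof of Lemma \ref{lem:mode}}
\label{app:mode}

($\Longrightarrow$): Let $A_i$ be the union of $I(\pmb c)$ over $\pmb c\in\cP^k_{F,i}$. It is non-empty by extendability. For $\pmb c\in\cP^k_{F,\tau_i(s)}$, the first $k$ bits of $f_i(s)\pmb c$ belong to $\cP^k_{F,i}$. Hence $f_i(s)A_{\tau_i(s)}\subseteq A_i$.

Suppose that the sets of two distinct symbols $s,s'$ overlap, where $|f_i(s)|\le|f_i(s')|$. Then $f_i(s)\pmb c\preceq f_i(s')\pmb c'$ for some $\pmb c\in\cP^k_{F,\tau_i(s)}$ and $\pmb c'\in\cP^k_{F,\tau_i(s')}$. This violates Definition \ref{def:dec} (ii) if $f_i(s)=f_i(s')$, and Definition \ref{def:dec} (i) otherwise.

($\Longleftarrow$): By induction, $J_i(\z)$ is a non-empty subset of $A_i\cap I(f_i^*(\z))$. Since $A_i$ is a mode, $\pmb c\in\cP^k_{F,i}$ implies $I(\pmb c)\subseteq A_i$. So $\pmb c\in\cP^k_{F,\tau_i(s)}$ implies $I(f_i(s)\pmb c)\subseteq J_i(s)$, which gives Definition \ref{def:dec} (ii).

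If $\pmb c\in\bar\cP^k_{F,i}(f_i(s))$ is witnessed by $\z$, then $z_1\ne s$ and $I(f_i(s)\pmb c)$ contains $J_i(\z)\subseteq J_i(z_1)$. So this interval is not inside $J_i(s)$, which gives Definition \ref{def:dec} (i).

Lastly, $f_i(s)=\lambda$ implies $A_{\tau_i(s)}\subsetneq A_i$. So one of any $N$ consecutive codewords is non-empty, and $F$ is extendable. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:con}}
\label{app:con}

A number $e$ is \emph{$u$-clear} if, for every power of two $g\le u$, the distance from $e$ to $g\mathbb Z$ is either $0$ or at least $g/K$. A \emph{rod} is an interval with the following three properties:
\begin{itemize}
\item its end points are multiples of $1/N$;
\item it shares an end point with a dyadic interval containing it;
\item its length $u$ is $u$-clear.
\end{itemize}
Magnifying a dyadic interval onto $[0,1)$ maps the rods inside it to rods. Let $\mathcal M$ be the family of unions of at most three disjoint rods, each of length at least $\alpha$. This is a finite family of modes, and it contains $[0,1)$.

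Fix $A\in\mathcal M$, with rod lengths $u_j$ and total length $V\ge\alpha$. Apply divisibility with $t_j=u_j/V$ to obtain $\cZ$ and its parts $\cZ_j$. We partition $A$ into sets $J(\z)$, $\z\in\cZ$, each of the form $\pmb wA'$ with $A'\in\mathcal M$.

(Choice of lengths): By rounding partial sums, choose multiples $x(\z)$ of $1/N$ such that, for each $j$,
\[
\sum_{\z\in\cZ_j}x(\z)=u_j,\qquad \Bigl|x(\z)-\frac{u_j\mu(\z)}{\mu(\cZ_j)}\Bigr|<\frac1N\quad(\z\in\cZ_j).
\]
We have $|t_j/\mu(\cZ_j)-1|\le4\delta/(3\alpha)\le1/3$ and $V\mu(\z)\ge32/N$. Hence $x(\z)\ge V\mu(\z)/2\ge16/N$. Bounding the divergence by the $\chi^2$-divergence gives
\begin{equation}
\label{eq:phrase}
\sum_{\z\in\cZ}\mu(\z)\log\frac{V\mu(\z)}{x(\z)}
\le\log e\sum_{\z\in\cZ}\frac{(V\mu(\z)-x(\z))^2}{Vx(\z)}
=O\Bigl(\frac{\delta^2}{\alpha^2}+\frac{n}{\alpha^2bN^2}\Bigr).
\end{equation}

(Choice of positions): Consider one rod, of length $u$. Let $I$ be the smallest dyadic interval containing it; its length is less than $2u$. Use coordinates on $I$, reflected if necessary, in which the rod is $[0,u)$. Let $x_1,\ldots,x_m$ be the lengths assigned to this rod, with $x_1$ the largest, so that $x_1\ge u/n$.

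For a multiple $e_1$ of $1/N$ in $[x_1/4,3x_1/4]$, put $e_j=e_1+x_2+\cdots+x_j$. The $j$-th sequence receives $[e_{j-1},e_j)$ for $j\ge2$, and the first sequence receives $[0,e_1)\cup[e_m,u)$.

We can choose $e_1$ so that every $e_j$ is $u$-clear. Indeed, fix $j$ and a power of two $g$ with $1/N\le g\le u$; smaller $g$ impose no condition. As $e_1$ varies, at most $x_1/(2g)+2$ points of $g\mathbb Z$ come within $g/K$ of $e_j$, and each excludes at most $2gN/K$ choices. Over all $j$ and $g$, the number of excluded choices is at most
\[
n(k+1)\frac{(x_1+4u)N}{K}\le\frac{5n^2(k+1)x_1N}{K}<\frac{x_1N}4 .
\]
There are at least $x_1N/4$ choices, so one of them remains.

(Closure): Let $[e,e')$ be $[e_{j-1},e_j)$ or $[e_m,u)$. Its end points are $u$-clear, and its length is at least $4/N$. Let $g$ be the largest power of two with a multiple $c$ in $(e,e')$. Then $1/N\le g\le u$, and $[e,e')$ lies in the dyadic interval $[c-g,c+g)$.

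The length $c-e$ either equals $g$ or is at least the non-zero distance from $e$ to $g\mathbb Z$. So $c-e\ge g/K$. Since $c\in g\mathbb Z$ and $e$ is $u$-clear, $c-e$ is $g$-clear. Thus $[e,c)$ is a rod of length at least $g/K$, and likewise so is $[c,e')$.

For $j\ge2$, we magnify $[c-g,c+g)$ and obtain two rods of length at least $1/(2K)\ge\alpha$. For the first sequence, $[0,e_1)$ is a rod of length at least $u/(4n)$. The interval $[e_m,u)$ also has length at least $u/(4n)$, so its two rods have length at least $u/(8nK)$. Magnifying $I$ gives three rods of length at least $1/(16nK)=\alpha$. In both cases, $J(\z)=\pmb wA'$ with $A'\in\mathcal M$.

(The code-tuple): The indices are the pairs $(A,\pmb v)$, where $A\in\mathcal M$ and $\pmb v$ is a proper prefix of a member of the dictionary chosen for $A$. The table $(A,\pmb v)$ encodes a symbol $s$ as follows.
\begin{itemize}
\item If $\pmb vs$ is not in the dictionary, it outputs $\lambda$ and moves to $(A,\pmb vs)$.
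\item Otherwise, with $J(\pmb vs)=\pmb wA'$, it outputs $\pmb w$ and moves to $(A',\lambda)$.
\end{itemize}
Giving $(A,\pmb v)$ the mode $\bigcup_{\z\succeq\pmb v}J(\z)$ is a mode assignment. We restrict the code-tuple to a closed communicating class, and obtain $F\in\mathcal F(k)$ by Lemma \ref{lem:mode}.

The index $(A,\pmb vs)$ is entered only from $(A,\pmb v)$, so $\pi_{(A,\pmb v)}=\pi_{(A,\lambda)}\mu(\pmb v)$. By Lemma \ref{lem:div} (ii) and (iii), $R(F)$ is the sum over $A$ of $\pi_{(A,\lambda)}$ times the left side of (\ref{eq:phrase}). The weights sum to at most $1$, which proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:ach}}
\label{app:ach}

We use the following \emph{cutting} procedure. Let $\mathcal W$ be a finite prefix-free set, let $d_1,d_2\ge0$ satisfy $d_1+d_2\le\mu(\mathcal W)$, and let $0<h<1$. Represent the members by consecutive intervals of lengths $\mu(\z)$ filling $[0,\mu(\mathcal W))$. While $d_1$ or $\mu(\mathcal W)-d_2$ is interior to the interval of a member with $\mu(\z)>h$, replace that member by its one-symbol extensions.

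This creates $O(1+\log(1/h))$ new sequences, each of probability at least $\mu_{\min}h$. The members lying in the first $d_1$ and in the last $d_2$ of the range form two disjoint sets, with probabilities in $[d_1-h,d_1]$ and $[d_2-h,d_2]$. Below, we put $d_j=0$ for $j\ge q$, and $\cZ_q$ takes all sequences not assigned elsewhere.

(Proof of (i)): Cut $\mathcal W=\cS$ with $d_j=t_j$ for $j<q$ and $h=N^{-2/3}$. This shows that $\mu$ is $(k,n,\mu_{\min}h,2h)$-divisible with $n=O(k)$. Then $\alpha^{-1}=O(k^4)$, and Lemma \ref{lem:con} gives $O(k^9N^{-4/3})$.

(Proof of (ii)): The hypothesis is equivalent to $a_1>2a_2$. Put $J=\lfloor2k/(a_1+a_2)\rfloor$ and $n=k^3w^J$, so that $\alpha^{-1}=800k^{10}w^{3J}$.

Let $X_j$ (resp.\ $Y_j$) consist of the concatenations of $j$ members of $X\cup Y$ with an even (resp.\ odd) number of factors from $Y$. Then $X_j\cup Y_j$ is prefix-free and $\mu(X_j)-\mu(Y_j)=\gamma^j$.

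Choose $G=2J\lceil1/\gamma\rceil$ \emph{reserved} sequences of the same length $O(k)$ and the same probability $h$, where $\alpha k^{-O(1)}\le h\le\alpha/G$. To obtain them, take $G$ permutations of one sequence of length $O(\log k)$ and prepend a run of one symbol of suitable length.

To each pair of a part $c\in\{1,2\}$ and a level $j\in\{1,\ldots,J\}$, allot $\lceil1/\gamma\rceil$ reserved sequences. For each reserved $\pmb v$ of level $j$, take the sets $\pmb vX_j$ and $\pmb vY_j$. Together these sets contain $O(kw^J)$ sequences of length $O(k)$, with total probability at most $\alpha$. Complete them to a dictionary of size $O(k^2w^J)$ by adding one-symbol extensions of their proper prefixes. Let $\mathcal W$ be the set of added sequences, so that $\mu(\mathcal W)\ge1-\alpha$.

For each $c<q$, we build $\cZ_c$ in three steps.
\begin{enumerate}
\item Put into $\cZ_c$ all sets $\pmb vY_j$ allotted to $c$. Their total probability $m_c$ is at most $\alpha\le t_c$.
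\item Cut $\mathcal W$ with $d_c=t_c-m_c$ and precision $h$, and add the resulting set. This is possible because $\sum_{c<q}t_c\le1-\alpha$. Now $0\le t_c-\mu(\cZ_c)\le h$.
\item For $j=1,\ldots,J$ in turn, exchange sets $\pmb vY_j$ for $\pmb vX_j$ until $t_c-\mu(\cZ_c)<h\gamma^j$. Each exchange adds $h\gamma^j$, so $\lceil1/\gamma\rceil$ exchanges suffice at each level.
\end{enumerate}
For large $k$, this shows that $\mu$ is $(k,n,b,\delta)$-divisible with $b=\mu_{\min}hb_0^J$ and $\delta=2\gamma^J$.

We have $\delta/\alpha\le k^{O(1)}2^{-a_1J/2}$ and $\alpha bN\ge k^{-O(1)}2^{-a_2J}N\ge k^{-O(1)}N^{1/3}$. Hence Lemma \ref{lem:con} applies and gives
\[
R_k(\mu)\le k^{O(1)}\bigl(2^{-a_1J}+2^{a_2J}N^{-2}\bigr)\le k^{O(1)}N^{-2a_1/(a_1+a_2)} .
\]
\hfill$\square$

\subsection{Proof of Lemma \ref{lem:spread}}
\label{app:spread}

Draw $i$ from $\pi$, draw $T$ uniformly from $\{1,\ldots,W^2\}$, and draw $\z\in\cS^T$ from the source. Then $\tau_i^*(\z)$ has distribution $\pi$, and $\log V_{\tau_i^*(\z)}\equiv\log x_i(\z)\pmod1$. So it suffices to bound the probability that $\log x_i(\z)\in\cE$.

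By Lemma \ref{lem:div}, the mean of $(\sqrt{x_i(\z)/y_i(\z)}-1)^2$ is at most $W^2R(F)$. If $|\log(x_i(\z)/y_i(\z))|>\Delta$, then this square is at least $\Delta^2/16$. That event therefore has probability at most $16W^2R(F)/\Delta^2$.

It remains to show that $\log y_i(\z)$ is within $\Delta$ of $\cE$ with probability $O(\rho)$. Fix $i$. Let $\z'$ be $\z$ with all occurrences of $a$ deleted, let $m=|\z'|$, and let $n$ be the number of deleted symbols. Then $\log y_i(\z)=\log y_i(\z')+n\log p$. A given pair $(\z',n)$ has probability at most
\[
\frac{\mu(\z')}{W^2(1-p)^{m+1}}\,\psi_m(n),\qquad\text{where}\quad \psi_m(n)=\binom{n+m}{m}p^n(1-p)^{m+1}.
\]
The negative binomial distribution $\psi_m$ is unimodal, and its largest value is $O(1/\sqrt{m+1})$.

Split the non-negative integers into blocks of $W$ consecutive values. By unimodality, the maxima of $\psi_m$ over the blocks sum to at most $1/W+3\max\psi_m$. For fixed $\z'$, each block contains at most $\rho W$ values of $n$ in the event. These values therefore have total $\psi_m$-probability $O(\rho(1+W/\sqrt{m+1}))$.

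The sequences $\z'$ of length $m$ have total probability $(1-p)^m$. Hence the event has probability
\[
O\Bigl(\frac{\rho}{W^2}\sum_{m=0}^{W^2}\Bigl(1+\frac W{\sqrt{m+1}}\Bigr)\Bigr)=O(\rho).
\]
\hfill$\square$

\subsection{Proof of Lemma \ref{lem:rough}}
\label{app:rough}

Condition (a) has probability at least $1/2$ by Lemma \ref{lem:div} (iii) and Markov's inequality. We show that (b) fails with probability $o(1)$. The main step is the divided-difference argument for integer points near a curve; see \cite{HS}.

Put $\epsilon'=\epsilon/(10\nu)$. By Dirichlet's theorem and (\ref{eq:baker}), there are an integer $1\le Q\le N^{\epsilon'}$ and a real $\theta\equiv Q\log p\pmod1$ such that
\[
2^{-\nu}N^{-\epsilon/10}\le|\theta|\le N^{-\epsilon'}.
\]
Put $U=k^{2\sigma+2}$.

We claim the following. If $1/8\le A\le4N$ and $\phi(u)=A2^{\pm u\theta}$, then only $O(1)$ integers $0\le u<U$ satisfy $\|\phi(u)\|<\theta^2$.

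Let $r\ge1$ be the least integer with $A|\theta|^r\le|\theta|^{1/2}$. Then $r\le1/\epsilon'+3$ and $A|\theta|^r\ge|\theta|^{3/2}$. Suppose that there are $r+1$ such integers $u_0<\cdots<u_r$. The divided difference
\[
\Phi=\sum_{j=0}^r\frac{\phi(u_j)}{\prod_{l\ne j}(u_j-u_l)}
\]
equals $\phi^{(r)}(\zeta)/r!$ for some $\zeta\in[0,U]$. Since $U|\theta|\le1$, we have $|\Phi|=\Omega(|\theta|^{3/2})$ and $|\Phi|\le2|\theta|^{1/2}$.

Replacing each $\phi(u_j)$ by its nearest integer changes $\Phi$ by at most $(r+1)\theta^2$. The result is therefore a non-zero rational number of absolute value at most $3|\theta|^{1/2}$. Its denominator is at most $U^{r(r+1)/2}=k^{O(1)}$, which is impossible for large $k$. This proves the claim.

Now put $\eta=\theta^2/2\ge N^{-\epsilon}$. Let $\cE$ be the set of $v\in\mathbb R/\mathbb Z$ such that one of the numbers $(2^v\mu(\z))^{\pm1}$, $|\z|\le k^2$, is not $(P,\eta)$-rough. This is well defined because roughness is unchanged under multiplication by a power of two. If (b) fails for $i$, then $\log V_i\in\cE$.

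We apply Lemma \ref{lem:spread} with $\Delta=\eta/P$ and $W=UQ$. If $v$ is within $\Delta$ of $\cE$, then some number $y=(2^v\mu(\z))^{\pm1}/g$, with $g$ a power of two, satisfies $1/4\le y\le2P$ and $\|y\|<\theta^2$.

Modulo $1$, the $W$ points of that lemma form $Q$ progressions $v_0+u\theta$, $0\le u<U$. Along one progression, each such $y$ is a function $\phi(u)$ of the form in the claim. There are $O(k^{2\sigma})$ possible values of $\mu(\z)$, and $O(k)$ relevant values of $g$ for each. So we may take $\rho=O(k^{2\sigma+1}/U)=O(1/k)$. Also
\[
\frac{W^2R(F)}{\Delta^2}\le\frac{U^2N^{2\epsilon'}N^{-\epsilon}}{\eta^2}\le k^{O(1)}N^{-2\epsilon/5}=o(1).
\]
Hence $\pi\{i:\log V_i\in\cE\}=o(1)$. \hfill$\square$

\subsection{List of Notations}

\noindent\begin{tabular}{lp{12cm}}
$N$ & $2^k$, where $k$ is the decoding delay.\\
$\mathcal F(k)$ & the regular, extendable, $k$-bit delay decodable code-tuples.\\
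$R(F)$, $R_k(\mu)$ & the redundancy of $F$, and its infimum over $\mathcal F(k)$.\\
$\lowE(\mu)$, $\upE(\mu)$ & the lower and upper delay-redundancy exponents.\\
$A_i$, $V_i$ & the mode of the $i$-th table and its length.\\
$J_i(\z)$, $x_i(\z)$ & the piece of $\z$ and its length.\\
$y_i(\z)$, $r_i(\z)$ & the ideal length and the root length of $\z$.\\
$\cZ(u)$ & the dictionary that stops when the probability first drops to $u$ or below.\\
$D_i(\cZ)$ & the divergence between ideal and actual lengths on $\cZ$.\\
$a$, $p$, $\nu$ & a symbol with $\log\mu(a)$ irrational, its probability, and the constant in (\ref{eq:baker}).
\end{tabular}

\begin{thebibliography}{99}
\bibitem{Huffman} D. A. Huffman, ``A method for the construction of minimum-redundancy codes,'' \emph{Proc. IRE}, vol. 40, 1952.
\bibitem{YTH} H. Yamamoto, M. Tsuchihashi, and J. Honda, ``Almost instantaneous fixed-to-variable length codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
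\bibitem{HYH} W. Hu, H. Yamamoto, and J. Honda, ``Worst-case redundancy of optimal binary AIFV codes and their extended codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{FIY} R. Fujita, K. Iwata, and H. Yamamoto, ``On a redundancy of AIFV-$m$ codes for $m=3,5$,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{HI1} K. Hashimoto and K. Iwata, ``Optimality of Huffman code in the class of 1-bit delay decodable codes,'' arXiv:2209.08874.
\bibitem{HIk} K. Hashimoto and K. Iwata, ``Properties of $k$-bit delay decodable codes,'' arXiv:2306.07563.
\bibitem{HI2} K. Hashimoto and K. Iwata, ``The optimality of AIFV codes in the class of 2-bit delay decodable codes,'' arXiv:2306.09671.
\bibitem{HIred} K. Hashimoto and K. Iwata, ``Reduction of sufficient number of code tables of $k$-bit delay decodable codes,'' arXiv:2409.13287.
\bibitem{SKM} R. Sugiura, Y. Kamamoto, and T. Moriya, ``General form of almost instantaneous fixed-to-variable-length codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
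\bibitem{SNYKM} R. Sugiura, M. Nishino, N. Yasuda, Y. Kamamoto, and T. Moriya, ``Optimal construction of $N$-bit-delay almost instantaneous fixed-to-variable-length codes,'' arXiv:2311.02797.
\bibitem{GP} M. J. Golin and A. J. L. Patupat, ``The Markov-chain polytope with applications to binary AIFV-$m$ coding,'' arXiv:2401.11622.
\bibitem{SMFZ} O. Shayevitz, E. Meron, M. Feder, and R. Zamir, ``Delay and redundancy in lossless source coding,'' arXiv:1012.4225.
\bibitem{BDS} Y. Bugeaud, M. Drmota, and W. Szpankowski, ``On the construction of (explicit) Khodak's code and its analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{Reznik} Y. Reznik, ``On precision-redundancy relation in the design of source coding algorithms,'' arXiv:0712.0057.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{Baker} A. Baker, \emph{Transcendental Number Theory}. Cambridge Univ. Press, 1975.
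\bibitem{HS} M. N. Huxley and P. Sargos, ``Points entiers au voisinage d'une courbe plane de classe $C^n$,'' \emph{Acta Arith.}, vol. 69, 1995.
\end{thebibliography}

\end{document}
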